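\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{theoremin}{Theorem}
\newtheorem{remarkin}{Remark}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\title{Curvature blowup rates of the Ricci flow\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B.~Wang proved that $\sup_X|Ric|$ and $\sqrt{\sup_X|Rm|\cdot\sup_X|R|}$ blow up at least at
the type-I rate at a finite time singularity of the Ricci flow. We give a short proof, with
constants depending only on the dimension, from the maximum principle and Shi's derivative
estimates. The same argument gives his upper bounds for the growth of $|Rm|$ and his gap theorem
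for shrinking solitons.
\end{abstract}

\section{Introduction}

Consider a closed manifold $X^m$ and a solution $\{(X,g(t)),\,0\le t<T<\infty\}$ of the Ricci flow
\begin{align*}
  \partial_t g=-2Ric.
\end{align*}
The time $T$ is singular if the solution has no smooth extension past it. As in~\cite{Wa}, put
\begin{align*}
  O(t)=\sup_X|R|_{g(t)},\qquad P(t)=\sup_X|Ric|_{g(t)},\qquad Q(t)=\sup_X|Rm|_{g(t)}.
\end{align*}
At a singular time, $Q$ is unbounded by a theorem of Hamilton~\cite{Ha}, and $P$ is unbounded by
a theorem of Sesum~\cite{Se}. For $Q$, the maximum principle also gives the rate
\begin{align}
  (T-t)\,Q(t)\ge\frac18. \label{eqn:rmgap}
\end{align}
B.~Wang~\cite{Wa} found that $P$ and $\sqrt{OQ}$ have similar gaps. The purpose of this paper is
to give one short proof of all five main theorems of~\cite{Wa}. We group them into three
statements. In each of them, $A=A(m)>0$ is the constant of Theorem~\ref{thm:speed}.

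\begin{theoremin}[{cf.~\cite[Theorems 1 and 3]{Wa}}] \label{thmin:gap}
If a Ricci flow on a closed manifold $X^m$ becomes singular at time $T<\infty$, then
\begin{align*}
  \limsup_{t\to T}\,(T-t)P(t)\ge\frac1A,\qquad
  \limsup_{t\to T}\,(T-t)\sqrt{O(t)Q(t)}\ge\frac1A.
\end{align*}
\end{theoremin}

When one of these upper limits is finite, the full curvature grows at most polynomially.

\begin{theoremin}[{cf.~\cite[Theorems 2 and 4]{Wa}}] \label{thmin:growth}
In the setting of Theorem~\ref{thmin:gap}, let $N$ be either $P$ or $\sqrt{OQ}$, and assume
$L=\limsup_{t\to T}(T-t)N(t)<\infty$. Then
\begin{align*}
  \lim_{t\to T}\,(T-t)^{\lambda}Q(t)=0\qquad\text{for every }\lambda>AL.
\end{align*}
\end{theoremin}

The ranges in~\cite{Wa} are $\lambda>L/\epsilon_1$ for $N=P$, and
$\lambda>1/\log_2(1+\epsilon_2/L)$ for $N=\sqrt{OQ}$. Since $\log(1+x)\le x$,
Theorem~\ref{thmin:growth} covers both, with $\epsilon_1=1/A$ and $\epsilon_2=(\log2)/A$.

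The last statement concerns solitons, which need not be compact, gradient or non-collapsed.

\begin{theoremin}[{cf.~\cite[Theorem 5]{Wa}}] \label{thmin:soliton}
Let $(X^m,g)$ be complete with $0<\sup_X|Rm|<\infty$, and let $V$ be a smooth vector field with
$Ric+\mathcal L_Vg=\frac12g$. Then
\begin{align*}
  \sup_X|Ric|\ge\frac1A,\qquad \sqrt{\sup_X|Rm|\cdot\sup_X|R|}\ge\frac1A.
\end{align*}
\end{theoremin}

The original proof has two independent parts. One bounds $Q$ by $\int P\,dt$, by contradiction,
using Hamilton's compactness theorem and the Gromov--Hausdorff distance. The other bounds $P$ by
$\sqrt{OQ}$ using Moser iteration. Both rely on Perelman's non-collapsing theorem, and they are
followed by an iteration over the doubling times of $Q$. Chen and Wang~\cite{CW} made the
constants dimensional by running these arguments on local lifts under the exponential map.
Kotschwar, Munteanu and J.~Wang~\cite{KMW} proved the first inequality of
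Theorem~\ref{thmin:gap} without compactness, through a local $L^p$ estimate for $Rm$ followed by
Moser iteration.

The proof below needs no limit of flows, no volume or injectivity radius bound, no Sobolev
inequality and no iteration. It treats $P$ and $\sqrt{OQ}$ together. At a time when $Q$ sets a
record, a single Bernstein function bounds $\nabla^2Ric$, and hence $\partial_t|Rm|^2$, linearly
in either quantity. Theorems~\ref{thmin:gap} and~\ref{thmin:growth} follow by evaluating this
bound at the point where $(T-t)^{\mu}|Rm|$ first reaches a high level.
Theorem~\ref{thmin:soliton} follows by integrating it in time.

\begin{remarkin}
The ingredients have the following sources. The expression of $\partial_tRm$ through
$\nabla^2Ric$ is also the starting point of~\cite{KMW}. Bamler and Zhang~\cite[Section 6]{BZ}
bounded $\partial_tRm$ under bounds on $Rm$ and $R$, by applying Schauder estimates to the
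equation of $Ric$. Knopf~\cite{Kn} and Cao~\cite{Ca} compared $Ric$ with $R$ by the maximum
principle. The closest work is~\cite[Section 7]{DD}, where a local estimate of the Bamler--Zhang
type is obtained from a Bernstein combination of the functions $|\nabla^jRic|^2$, with the last
error term absorbed by $(\partial_t-\Delta)R=2|Ric|^2$. The scalar curvature half of
Lemma~\ref{lma:bernstein} is a version of that computation without cutoff functions. We prove it
in full but do not claim the device as new. In~\cite{BZ} and~\cite{DD} these estimates lead to
backward pseudolocality. Our contribution is the observation that such an estimate, in the linear
form of Theorem~\ref{thm:speed}, replaces both parts of Wang's proof and the iteration after them.
\end{remarkin}

\begin{remarkin}
Our argument is global, and we do not reprove the local estimates of~\cite{Wa},~\cite{CW}
and~\cite{KMW}. It does give some extra information: in the second gap of
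Theorem~\ref{thmin:gap}, the scalar curvature can be measured, up to an additive constant, at a
maximum point of $|Rm|$. See Corollary~\ref{cly:point}.
\end{remarkin}

Section 2 lists the textbook facts that we use. Section 3 contains the estimate, and Section 4
deduces the three theorems and two corollaries.

\section{Preliminaries}

Every Ricci flow $\{(X^m,g(t)),\,t\in I\}$ in this paper is complete, with curvature bounded on
each compact subinterval of $I$. Noncompact $X$ is needed only for Theorem~\ref{thmin:soliton}.
We write $\Box=\partial_t-\Delta$, and $S*S'$ denotes a universal linear combination of
contractions of $S\otimes S'$.

We start from the standard formulas (see~\cite{CLN})
\begin{align}
  \Box R=2|Ric|^2,\qquad \Box Ric=Rm*Ric,\qquad \Box|Rm|^2\le16|Rm|^3. \label{eqn:evolution}
\end{align}
For any tensor $S$ one has
\begin{align*}
  \Box\nabla S&=\nabla\Box S+Rm*\nabla S+\nabla Rm*S,\\
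  \Box|S|^2&=2\langle\Box S,S\rangle-2|\nabla S|^2+Ric*S*S.
\end{align*}
The first identity gives $\Box\nabla^kRic=\sum_{j=0}^k\nabla^{k-j}Rm*\nabla^jRic$. The second
then gives
\begin{align}
  \Box|\nabla^kRic|^2\le-2|\nabla^{k+1}Ric|^2
   +C(m,k)\sum_{j=0}^k|\nabla^{k-j}Rm|\,|\nabla^jRic|\,|\nabla^kRic|. \label{eqn:dric}
\end{align}
The variation formulas
\begin{align*}
  \partial_t\Gamma_{jk}^l=-g^{lp}(\nabla_jR_{kp}+\nabla_kR_{jp}-\nabla_pR_{jk}),\qquad
  \partial_tR_{ijk}^l=\nabla_i\partial_t\Gamma_{jk}^l-\nabla_j\partial_t\Gamma_{ik}^l
\end{align*}
show that, for some $C_0=C_0(m)>0$,
\begin{align}
  \partial_t|Rm|^2\le C_0|Rm|\left(|\nabla^2Ric|+|Rm|\,|Ric|\right). \label{eqn:dtrm}
\end{align}
The last term comes from differentiating the metric in the norm.

Besides these formulas, we use only the following classical facts. See~\cite{Ha},~\cite{Shi},
\cite{CLN}, and~\cite[Chapter 12]{CC} for the maximum principle on noncompact manifolds.

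\begin{proposition} \label{prn:standard}
\leavevmode
\begin{itemize}
\item[(a)] \emph{(Maximum principle)} If $u$ is smooth and bounded on $X\times[s,t]$ and
  $\Box u\le b$ for a constant $b$, then $\sup_Xu(\cdot,t)\le\sup_Xu(\cdot,s)+b(t-s)$.
\item[(b)] \emph{(Shi's estimates)} If $|Rm|\le1$ on $X\times[-1,1]$, then
  $|\nabla Rm|+|\nabla^2Rm|\le C(m)$ on $X\times[0,1]$.
\item[(c)] \emph{(Doubling time estimate)} If $s\le t$ and $Q(t)>0$, then
  $Q(s)\ge\left(Q(t)^{-1}+8(t-s)\right)^{-1}$.
\end{itemize}
\end{proposition}

Part (c) is the ODE comparison for the last inequality of (\ref{eqn:evolution}). Together with
the unboundedness of $Q$ at a singular time, it gives (\ref{eqn:rmgap}).

\begin{definition}
A time $t\in I$ is a \emph{record time} if $K=Q(t)$ is positive, $[t-2K^{-1},t]\subset I$, and
$Q\le K$ on this interval. For such a time we set $J_t=[t-K^{-1},t]$.
\end{definition}

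\section{Curvature estimates at a record time}

\subsection{Estimate $\nabla^2Ric$ by Ricci curvature or by scalar curvature}

\begin{lemma} \label{lma:bernstein}
There is $C_1=C_1(m)$ such that, if $|Rm|\le1$ on $X\times[-1,1]$, then for every $x\in X$,
\begin{align*}
  \left(|Ric|^2+|\nabla^2Ric|^2\right)(x,1)
  \le C_1\min\Big\{\sup_{[0,1]}P^2,\ \ R(x,1)-\inf_XR(\cdot,0)\Big\}.
\end{align*}
\end{lemma}

\begin{proof}
We work on $X\times[0,1]$ and put $u_k=|\nabla^kRic|^2$. By Shi's estimates, $u_0,u_1,u_2$ are
bounded, and (\ref{eqn:dric}) gives a constant $c=c(m)>0$ with
\begin{align*}
  \Box u_k\le-2u_{k+1}+c\,(u_0+\dots+u_k),\qquad k=0,1,2.
\end{align*}
Let $a=c+3$ and
\begin{align*}
  F=t^3u_2+a\,t^2u_1+a^2t\,u_0.
\end{align*}
Since $0\le t\le1$, we have
\begin{align*}
  \Box F\le(3+c-2a)\,t^2u_2+(c+2a+ac-2a^2)\,t\,u_1+(c+ac+a^2+a^2c)\,u_0.
\end{align*}
The three coefficients equal $-a$, $-a^2-3$ and $a^3-a^2-2a-3$. Hence
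\begin{align}
  \Box F\le a^3|Ric|^2. \label{eqn:F}
\end{align}
As $F(\cdot,0)=0$, the maximum principle gives $F(x,1)\le a^3\sup_{[0,1]}P^2$.

Because $\Box R=2|Ric|^2$, inequality (\ref{eqn:F}) also implies $\Box(F-a^3R)\le0$. The maximum
principle now gives $F(x,1)-a^3R(x,1)\le-a^3\inf_XR(\cdot,0)$.

Finally, $F\ge u_0+u_2$ at $t=1$. So the lemma holds with $C_1=a^3$.
\end{proof}

\subsection{Estimate the time derivative of Riemannian curvature}

\begin{theorem} \label{thm:speed}
Let $A=C_0\sqrt{5C_1}$, and let $N$ be either $P$ or $\sqrt{OQ}$. At every record time $t$ and
every $x\in X$,
\begin{align}
  \partial_t|Rm|^2(x,t)\le2A\,Q(t)^2\,\sup_{J_t}N. \label{eqn:speed}
\end{align}
\end{theorem}

\begin{proof}
Under parabolic rescaling, both sides scale as the cube of curvature. We may therefore assume
$Q(t)=1$ and, after a translation in time, $t=1$. Then $|Rm|\le1$ on $X\times[-1,1]$ and
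$J_t=[0,1]$. By (\ref{eqn:dtrm}) and Lemma~\ref{lma:bernstein},
\begin{align}
  \partial_t|Rm|^2(x,1)\le C_0\sqrt{2C_1}\,
  \min\Big\{\sup_{[0,1]}P,\ \ \big(R(x,1)-\inf_XR(\cdot,0)\big)^{\frac12}\Big\}.
  \label{eqn:normalized}
\end{align}
This settles the case $N=P$. Proposition~\ref{prn:standard}(c) gives $Q(0)\ge\frac19$, so
\begin{align*}
  R(x,1)-\inf_XR(\cdot,0)\le O(1)+O(0)\le O(1)Q(1)+9\,O(0)Q(0)\le10\sup_{[0,1]}OQ.
\end{align*}
Since $C_0\sqrt{20C_1}=2A$, the case $N=\sqrt{OQ}$ follows.
\end{proof}

\section{Applications to singularities and solitons}

\begin{proof}[Proof of Theorems~\ref{thmin:gap} and~\ref{thmin:growth}]
Let $N$ be $P$ or $\sqrt{OQ}$, and let $L=\limsup_{t\to T}(T-t)N(t)\in[0,\infty]$. We claim that
\begin{align}
  \text{if $\mu>0$ and $(T-t)^{\mu}Q(t)$ is unbounded on $[0,T)$, then $\mu\le AL$.}
  \label{eqn:claim}
\end{align}
For each large integer $i$, let $t_i$ be the first time at which $(T-t)^{\mu}Q(t)=i$. Put
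$K_i=Q(t_i)$ and choose $x_i$ with $|Rm|(x_i,t_i)=K_i$. Then $t_i\to T$ and $K_i\to\infty$. For
$s\le t_i$ we have $Q(s)\le i\,(T-s)^{-\mu}\le K_i$, so $t_i$ is a record time when $i$ is large.

The function $t\mapsto(T-t)^{2\mu}|Rm|^2(x_i,t)$ attains its maximum over $[0,t_i]$ at $t_i$. Its
derivative there is nonnegative, that is,
\begin{align}
  \partial_t|Rm|^2(x_i,t_i)\ge\frac{2\mu K_i^2}{T-t_i}. \label{eqn:touch}
\end{align}
Comparing this with (\ref{eqn:speed}), we get
\begin{align*}
  \mu\le A\,(T-t_i)\sup_{J_{t_i}}N\le A\sup_{s\in J_{t_i}}(T-s)N(s).
\end{align*}
Both endpoints of $J_{t_i}$ tend to $T$, so letting $i\to\infty$ proves (\ref{eqn:claim}).

By (\ref{eqn:rmgap}), every $\mu\in(0,1)$ satisfies the hypothesis of (\ref{eqn:claim}). Thus
$AL\ge1$, which is Theorem~\ref{thmin:gap}. If $\lambda>AL$, pick $\mu\in(AL,\lambda)$. By
(\ref{eqn:claim}), $(T-t)^{\mu}Q(t)$ is bounded, so $(T-t)^{\lambda}Q(t)\to0$. This is
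Theorem~\ref{thmin:growth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmin:soliton}]
Along an integral curve of $V$ we have $\frac{d}{ds}|V|^2=(\mathcal L_Vg)(V,V)$. The tensor
$\mathcal L_Vg=\frac12g-Ric$ is bounded, so $|V|$ grows at most exponentially in $|s|$. Since $g$
is complete, the flow $\varphi_s$ of $V$ exists for all $s\in\mathbb R$. Put
\begin{align*}
  g(t)=|t|\,\varphi_{-2\log|t|}^{*}\,g,\qquad t<0.
\end{align*}
Then $\partial_tg(t)=\varphi_{-2\log|t|}^{*}(2\mathcal L_Vg-g)=-2Ric_{g(t)}$ and $g(-1)=g$.

Let $N$ be $P$ or $\sqrt{OQ}$. The functions $Q(t)=Q(-1)/|t|$ and $N(t)=N(-1)/|t|$ are
nondecreasing. So every $t<0$ is a record time, and (\ref{eqn:speed}) becomes
\begin{align*}
  \partial_t|Rm|^2(x,t)\le2A\,Q(-1)^2N(-1)\,|t|^{-3}.
\end{align*}
As $|Rm|(x,t)\to0$ when $t\to-\infty$, integration over $(-\infty,-1]$ yields
\begin{align*}
  |Rm|^2(x,-1)\le A\,Q(-1)^2N(-1).
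\end{align*}
Taking the supremum over $x$ and dividing by $Q(-1)^2>0$, we obtain $AN(-1)\ge1$.
\end{proof}

This completes the proofs of the three theorems. We end with two further consequences of the
estimate. The first is a pointwise form of the gap for $\sqrt{OQ}$.

\begin{corollary} \label{cly:point}
In the setting of Theorem~\ref{thmin:gap}, let $\rho=\min_XR(\cdot,0)$. There are times
$t_i\to T$ and points $x_i$ with $|Rm|(x_i,t_i)=Q(t_i)$ such that
\begin{align*}
  (T-t_i)^2\,|Rm|(x_i,t_i)\,\big(R(x_i,t_i)-\rho\big)\ge A^{-2}.
\end{align*}
\end{corollary}

\begin{proof}
Take $x_i,t_i,K_i$ from the proof of (\ref{eqn:claim}) with $\mu=\frac12$. Since $\Box R\ge0$, we
have $R\ge\rho$ at all times. Rescaling (\ref{eqn:normalized}) and using (\ref{eqn:touch}), we find
\begin{align*}
  \frac{K_i^2}{T-t_i}\le\partial_t|Rm|^2(x_i,t_i)
  \le A\,K_i^{\frac52}\big(R(x_i,t_i)-\rho\big)^{\frac12}.
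\end{align*}
Squaring gives the result.
\end{proof}

The second is the integral form of Sesum's theorem, which was also proved in~\cite{Wa}.

\begin{corollary} \label{cly:integral}
In the setting of Theorem~\ref{thmin:gap}, $\int_0^TP(t)\,dt=\infty$.
\end{corollary}

\begin{proof}
The function $M(t)=\max_{[0,t]}Q$ is nondecreasing and locally Lipschitz, and $M(t)\to\infty$ as
$t\to T$. Fix $t_0$ with $t_0M(t_0)\ge2$, and put $\sigma(t)=t-M(t)^{-1}$ for $t\ge t_0$. Then
$0\le\sigma<T$, and $\sigma'\ge1$ almost everywhere.

Let $t>t_0$ be a time at which $M'(t)$ exists and is positive. Then $Q(t)=M(t)$, so $t$ is a
record time and $J_t=[\sigma(t),t]$. On $X\times J_t$, the case $k=0$ of (\ref{eqn:dric}) gives
$\Box|Ric|^2\le C(m,0)M(t)|Ric|^2$. By the maximum principle,
$\sup_{J_t}P\le C_2P(\sigma(t))$ with $C_2=C_2(m)$.

Choose $x$ with $|Rm|(x,t)=M(t)$. The nonnegative function $M^2-|Rm|^2(x,\cdot)$ vanishes at $t$,
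so its derivative vanishes there too. Hence (\ref{eqn:speed}) gives
\begin{align*}
  (\log M)'\le AC_2\,P(\sigma)\le AC_2\,P(\sigma)\,\sigma'.
\end{align*}
This inequality is trivial where $M'=0$, so it holds almost everywhere on $(t_0,T)$. Integrating,
we get $\log M(t)-\log M(t_0)\le AC_2\int_0^tP$. The left side tends to infinity as $t\to T$.
\end{proof}

\end{document}
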